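\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\R{\mathcal{R}}
\newcommand\NN{\mathbb{N}_0}
\newcommand\E{\mathbb{E}}
\newcommand\vp{\boldsymbol{p}}
\newcommand\vr{\boldsymbol{r}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\Pad{P_{\alpha,\delta}}

\title{Unequal Crossover Dynamics via Tail Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the unequal crossover model of Shpak and Atteson with penalty
factor $q\in[0,1]$. Redner and Baake proved convergence to a fixed point for
$q=0$ and $q=1$, by two different methods and under two different moment
conditions, and the existence of fixed points for the other values of $q$. We
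obtain all three results from one elementary argument. Since longer parents
have stochastically longer offspring, recombination strictly decreases the
$\ell^1$ distance between the tails of two distributions of equal mean. This
gives uniqueness of the fixed point with a given mean, and convergence to it,
for every $q\in[0,1]$ and every initial distribution with finite mean, in
discrete as well as in continuous time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When two genetic sequences with repeated units recombine, they may be aligned
out of register, so that one gains units and the other loses them. This is
called \emph{unequal crossover} (UC). Shpak and Atteson \cite{SA} described its
effect on an infinite population by a family of models in which each
overhanging unit of the shorter sequence multiplies the weight of an alignment
by $q\in[0,1]$. The rigorous analysis of these models is due to Redner and
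Baake \cite{RB}; see also the survey \cite{Ba}.

The population is described by a probability vector $\vp=(p_k)_{k\in\NN}$,
where $p_k$ is the frequency of sequences with $k$ units. Parents with $k$ and
$\ell$ units produce the pair $(i,k+\ell-i)$ with probability
\begin{equation}
\label{eq:tau}
  \tau_{k\ell}(i)=C_{k\ell}\,(1+\mu)\,q^{(k\wedge\ell)-\mu},
  \qquad \mu=\min\{k,\ell,i,k+\ell-i\},
\end{equation}
for $0\le i\le k+\ell$, and $\tau_{k\ell}(i)=0$ otherwise. Here $C_{k\ell}$ is
the normalizing constant, $\wedge$ and $\vee$ denote minimum and maximum, and
$0^0=1$. This is the number $T^{(q)}_{ij,k\ell}$ of \cite{RB} with
$j=k+\ell-i$. The \emph{recombinator} is
\[
  \R(\vp)=\sum_{k,\ell\ge0}p_k\,p_\ell\,\tau_{k\ell},
\]
and the dynamics in discrete and in continuous time are
\begin{equation}
\label{eq:dyn}
  \vp(t+1)=\R(\vp(t))
  \qquad\text{and}\qquad
  \tfrac{\mathrm d}{\mathrm dt}\,\vp(t)=\R(\vp(t))-\vp(t).
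\end{equation}
As a bounded quadratic map, $\R$ is locally Lipschitz on $\ell^1$, so solutions
of the differential equation are unique. (In \cite{RB}, $\R$ carries a factor
$1/\|\vp\|_1$, which equals $1$ on probability vectors.)

The distribution $\tau_{k\ell}=\tau_{\ell k}$ is invariant under
$i\mapsto k+\ell-i$. Its mean is therefore $(k+\ell)/2$, and $\R$ preserves the
mean copy number $m=\sum_k k\,p_k$. For $q=0$ (\emph{internal} UC),
$\tau_{k\ell}$ is uniform on $\{k\wedge\ell,\dots,k\vee\ell\}$. For $q=1$
(\emph{random} UC), it is the law of $U+V$, where $U$ and $V$ are independent
and uniform on $\{0,\dots,k\}$ and $\{0,\dots,\ell\}$. Indeed, the number of
ways to obtain the sum $i$ is $1+(i\wedge k)-((i-\ell)\vee0)=1+\mu$.

Our aim is a short common proof of the main results of \cite{RB}, Theorems 2, 3
and 4 there. They state the following, for both kinds of time.
\begin{enumerate}
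\item If $q=0$ and $\vp(0)$ has a finite moment of some order greater than $1$,
  then $\vp(t)$ converges in $\ell^1$ to the explicitly known fixed point with
  the same mean.
\item The same conclusion holds if $q=1$ and $\limsup_k p_k(0)^{1/k}<1$.
\item For every $q$, if $\vp(0)$ lies in one of the sets $\Pad$ of
  Definition~\ref{def:P} below, then this set contains the whole orbit and a
  fixed point.
\end{enumerate}
The original proofs use, in this order, Lyapunov functions built from centered
moments, generating functions and complex analysis, and the
Leray--Schauder--Tychonov theorem. The proof below uses no result of \cite{RB}.
It needs only a finite mean, and it also gives uniqueness and convergence for
$0<q<1$, which were conjectured in \cite{SA} and left open in \cite{RB}.

The general strategy, strict contraction in the Kantorovich--Wasserstein metric
combined with compactness, is known. Lasota and Traple \cite{LT} used it for the
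Tjon--Wu equation; see also \cite{GS}. The closest work is that of Rudnicki and
Zwole\'nski \cite{RZ}, who carried it out with distribution functions for
inheritance kernels on real intervals whose mean is the parental average. The
passage from strict contraction to a fixed point and to convergence is
Edelstein's argument \cite{Ed}. For the continuum analogue of random UC,
Katriel \cite{Ka} proved convergence by Laplace transforms, given a moment of
order greater than $1$. Our contribution is the observation that the kernel
\eqref{eq:tau} has a monotone likelihood ratio in each parent, and that strict
contraction can then be read off at the smallest copy number present.

Section~\ref{sec:unique} contains the contraction property and
Section~\ref{sec:exist} the compact invariant sets. The main theorem follows in
Section~\ref{sec:conv}, and the limits for $q=0$ and $q=1$ are identified in
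Section~\ref{sec:extreme}. We end with some remarks in
Section~\ref{sec:remarks}. Unless stated otherwise, $q\in[0,1]$ is arbitrary.
We assume $0<m<\infty$, since the only distribution with $m=0$ is the fixed
point $(1,0,0,\dots)$.

\section{Uniqueness of fixed points}
\label{sec:unique}

Let $Q_m$ be the set of probability vectors with mean $m$. We represent
$\vp\in Q_m$ by its \emph{tail} $G_{\vp}(i)=\sum_{k>i}p_k$, $i\in\NN$. This
affine map identifies $Q_m$ with the set of non-increasing sequences in $[0,1]$
with sum $m$, which is closed and convex in $\ell^1$. Hence $Q_m$ is complete
in the Kantorovich--Wasserstein metric
\[
  W(\vp,\vr)=\|G_{\vp}-G_{\vr}\|_1 .
\]
Since $p_i=G_{\vp}(i-1)-G_{\vp}(i)$, with $G_{\vp}(-1)=1$, we have
\begin{equation}
\label{eq:tv}
  \|\vp-\vr\|_1\le 2\,W(\vp,\vr).
\end{equation}

\begin{proposition}
\label{prop:contract}
For distinct $\vp,\vr\in Q_m$, one has $W(\R(\vp),\R(\vr))<W(\vp,\vr)$. In
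particular, $\R$ has at most one fixed point in $Q_m$.
\end{proposition}

To prove this, we examine the effect of adding one unit to one parent. Put
\[
  \Delta_{k\ell}(i)=G_{\tau_{k+1,\ell}}(i)-G_{\tau_{k\ell}}(i)
  =\sum_{j\le i}\bigl(\tau_{k\ell}(j)-\tau_{k+1,\ell}(j)\bigr).
\]

\begin{lemma}
\label{lem:mono}
For all $k$ and $\ell$, one has $\Delta_{k\ell}\ge0$ and
$\sum_i\Delta_{k\ell}(i)=\frac12$. If $k\ge\ell$, then
$\Delta_{k\ell}(\ell)>0$.
\end{lemma}

\begin{proof}
The sum is the difference of the two means, which is $\frac12$.

For $q=0$, the distribution $\tau_{k\ell}$ is uniform on an interval. Raising
$k$ moves one endpoint to the right, so $\Delta_{k\ell}\ge0$. If $k\ge\ell$,
then $\Delta_{k\ell}(\ell)=\frac1{k-\ell+1}-\frac1{k-\ell+2}>0$.

Now let $q>0$, and raise $k$ by one in \eqref{eq:tau}. For $i\le k$, we have
$\mu=i\wedge\ell$, and $\mu$ does not change. For $k<i\le k+\ell$, we have
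$\mu=k\wedge(k+\ell-i)$, and $\mu$ grows by one. So, with a constant $c>0$,
\[
  \frac{\tau_{k+1,\ell}(i)}{\tau_{k\ell}(i)}=
  \begin{cases}
    c, & 0\le i\le k,\\[3pt]
    \dfrac cq\Bigl(1+\dfrac1{1+(k\wedge(k+\ell-i))}\Bigr), & k<i\le k+\ell,\\[9pt]
    \infty, & i=k+\ell+1.
  \end{cases}
\]
This ratio is non-decreasing in $i$, and $c<1$ because both distributions have
mass $1$. Thus $\tau_{k\ell}-\tau_{k+1,\ell}$ changes sign once, from plus to
minus. Its total sum is $0$, so its partial sums $\Delta_{k\ell}(i)$ are
non-negative. If $k\ge\ell$, then
$\Delta_{k\ell}(\ell)=(1-c)\sum_{j\le\ell}\tau_{k\ell}(j)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contract}]
Let $u=G_{\vp}-G_{\vr}$. Since $\tau_{k\ell}=\tau_{\ell k}$,
\[
  \R(\vp)-\R(\vr)=\sum_{k,\ell\ge0}(p_k-r_k)(p_\ell+r_\ell)\,\tau_{k\ell}.
\]
Take tails and insert
$G_{\tau_{k\ell}}=G_{\tau_{0\ell}}+\sum_{n<k}\Delta_{n\ell}$. The first term
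drops out because $\sum_k(p_k-r_k)=0$. Interchanging the absolutely convergent
sums gives
\[
  G_{\R(\vp)}(i)-G_{\R(\vr)}(i)=\sum_{n\ge0}K_{in}\,u(n),
  \qquad
  K_{in}=\sum_{\ell\ge0}(p_\ell+r_\ell)\,\Delta_{n\ell}(i).
\]
By Lemma~\ref{lem:mono}, $K_{in}\ge0$ and $\sum_iK_{in}=1$. Hence
\begin{equation}
\label{eq:triangle}
  W(\R(\vp),\R(\vr))=\sum_i\Bigl|\sum_nK_{in}\,u(n)\Bigr|
  \le\sum_i\sum_nK_{in}\,|u(n)|=W(\vp,\vr).
\end{equation}
Let $b$ be the smallest index with $p_b+r_b>0$. Then $u(n)=0$ for $n<b$, while
$K_{bn}\ge(p_b+r_b)\Delta_{nb}(b)>0$ for $n\ge b$. The sequence $u$ is non-zero
and has sum $m-m=0$, so it takes both signs. The triangle inequality in
\eqref{eq:triangle} is therefore strict for $i=b$.
\end{proof}

\section{Existence of fixed points}
\label{sec:exist}

For compactness, we use the sets introduced in \cite{RB}.

\begin{definition}
\label{def:P}
Let $a_j(\vp)=\frac1{j+1}\sum_k\binom kj p_k$, so that $a_0=1$ and $a_1=m/2$ on
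$Q_m$. For $\alpha=m/2$ and $\alpha\le\delta<\infty$, put
\[
  \Pad=\{\vp\in Q_m : a_j(\vp)\le\delta^j\text{ for all }j\ge0\}.
\]
\end{definition}

\begin{proposition}
\label{prop:sets}
Each $\Pad$ is convex, compact in the metric $W$, and mapped into itself by
$\R$. If it is non-empty, it contains a fixed point of $\R$. The union
$\bigcup_\delta\Pad$ is dense in $(Q_m,W)$.
\end{proposition}

The invariance comes from comparing moments with those for $q=1$. This idea is
taken from \cite[Sec.~6]{RB}. We carry it out with Chebyshev's correlation
inequality and Vandermonde's identity; the latter is used in a similar way in
\cite[Sec.~5]{Ba}.

\begin{lemma}
\label{lem:moments}
For $\vp\in\Pad$ and $j\ge0$, one has
$a_j(\R(\vp))\le\frac1{j+1}\sum_{n=0}^j a_n(\vp)\,a_{j-n}(\vp)$.
\end{lemma}

\begin{proof}
Fix $k$ and $\ell$, and let $I=U+V$ with $U$ and $V$ as in
Section~\ref{sec:intro}. By \eqref{eq:tau}, the density $g$ of $\tau_{k\ell}$
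with respect to the law of $I$ is proportional to $q^{(k\wedge\ell)-\mu}$. It
is thus a non-increasing function of the distance $|i-\frac{k+\ell}2|$. The
function $f(i)=\frac12\binom ij+\frac12\binom{k+\ell-i}j$ is convex and
symmetric on $\{0,\dots,k+\ell\}$, so it is a non-decreasing function of the
same distance. For an independent copy $I'$ of $I$, this gives
$(f(I)-f(I'))(g(I)-g(I'))\le0$. Taking expectations and using $\E\,g(I)=1$, we
get $\E\,f(I)g(I)\le\E\,f(I)$. As both laws are symmetric, this reads
\[
  \sum_i\binom ij\tau_{k\ell}(i)
  \le\E\binom{U+V}j
  =\sum_{n=0}^j\E\binom Un\;\E\binom V{j-n}.
\]
Here $\E\binom Un=\frac1{k+1}\binom{k+1}{n+1}=\frac1{n+1}\binom kn$, and
likewise for $V$. Multiply by $p_kp_\ell/(j+1)$ and sum over $k$ and $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
Convexity is clear, and Lemma~\ref{lem:moments} gives $\R(\Pad)\subset\Pad$.

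On $\Pad$, Markov's inequality yields the summable bound
$G_{\vp}(i)\le3\delta^2/\binom{i+1}2$ for $i\ge1$. Every sequence in $\Pad$ has
a subsequence whose tails converge pointwise, and hence in $\ell^1$ by
dominated convergence. The limit lies in $Q_m$, and it satisfies
$a_j\le\delta^j$ by Fatou's lemma. So $\Pad$ is compact.

If $\Pad$ is non-empty, the continuous function $\vp\mapsto W(\vp,\R(\vp))$
attains its minimum on $\Pad$ at some $\vp^*$. This is a fixed point, since
otherwise $\R(\vp^*)$ would give a smaller value by
Proposition~\ref{prop:contract}.

Finally, an element of $Q_m$ supported in $\{0,\dots,N\}$ lies in
$P_{\alpha,N}$. Given any $\vp\in Q_m$, replace its part on $\{k\ge n\}$ by a
measure on two adjacent integers with the same mass and first moment. The
result is a finitely supported element of $Q_m$. Its distance from $\vp$ is at
most $2\sum_{k\ge n}k\,p_k$, which tends to $0$ as $n\to\infty$.
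\end{proof}

\section{Convergence in discrete and continuous time}
\label{sec:conv}

We can now state the main result.

\begin{theorem}
\label{thm:main}
For every $q\in[0,1]$, the recombinator has exactly one fixed point $\vp^*$ in
$Q_m$. For every $\vp(0)\in Q_m$, in discrete and in continuous time,
\[
  \|\vp(t)-\vp^*\|_1\le2\,W(\vp(t),\vp^*)\longrightarrow0
  \qquad\text{as }t\to\infty.
\]
If $\vp(0)\in\Pad$, then $\vp^*$ and all $\vp(t)$ lie in $\Pad$.
\end{theorem}

Write $S_t$ for the semigroup $\vp(0)\mapsto\vp(t)$ of either equation in
\eqref{eq:dyn}. The next lemma lets us treat the two together.

\begin{lemma}
\label{lem:flow}
For every time $t>0$, the map $S_t$ is defined on $Q_m$ and sends $Q_m$ and
each $\Pad$ into itself. Moreover, $W(S_t\vp,S_t\vr)<W(\vp,\vr)$ for distinct
$\vp,\vr\in Q_m$.
\end{lemma}

\begin{proof}
In discrete time, this follows from Propositions~\ref{prop:contract}
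and~\ref{prop:sets}. In continuous time, the problem with initial value $\vp$
is equivalent to
\begin{equation}
\label{eq:duhamel}
  \vp(t)=e^{-t}\vp+\int_0^te^{s-t}\,\R(\vp(s))\dd s .
\end{equation}
Let $M$ be $Q_m$ or $\Pad$, viewed through tails as a closed convex subset of
$\ell^1$, and let $\vp\in M$. The weights in \eqref{eq:duhamel} have total mass
$1$, so the right-hand side maps $C([0,T],M)$ into itself. By
Proposition~\ref{prop:contract}, it has Lipschitz constant at most $1-e^{-T}$
in the supremum metric. Banach's fixed point theorem gives a solution in $M$
for every $T$. By \eqref{eq:tv}, it is also the solution in the sense of the
original norm.

For $\vp\ne\vr$, the function $D(t)=W(S_t\vp,S_t\vr)$ is continuous, and it is
positive near $0$. So \eqref{eq:duhamel} and Proposition~\ref{prop:contract}
give
\[
  D(t)<e^{-t}D(0)+\int_0^te^{s-t}D(s)\dd s\le\max_{0\le s\le t}D(s)
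  \qquad\text{for all }t>0.
\]
The maximum of $D$ on $[0,T]$ is thus attained only at $0$, whence $D(T)<D(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:contract} and~\ref{prop:sets}, there is exactly one
fixed point $\vp^*\in Q_m$, and it lies in every non-empty $\Pad$. In view of
Lemma~\ref{lem:flow} and \eqref{eq:tv}, it remains to show that
$W(S_t\vp,\vp^*)\to0$ for all $\vp\in Q_m$.

First let $\vp\in\Pad$. Since $S_t\vp^*=\vp^*$, the distance $W(S_t\vp,\vp^*)$
is non-increasing in $t$, with a limit $\lambda$. By compactness,
$S_{t_n}\vp\to\vr$ for some $\vr\in\Pad$ and some $t_n\to\infty$. Then also
$S_{t_n+1}\vp\to S_1\vr$, so
\[
  W(S_1\vr,S_1\vp^*)=\lambda=W(\vr,\vp^*).
\]
Lemma~\ref{lem:flow} forces $\vr=\vp^*$, that is, $\lambda=0$.

For a general $\vp\in Q_m$ and any $\vp'\in\bigcup_\delta\Pad$, we have
$W(S_t\vp,\vp^*)\le W(\vp,\vp')+W(S_t\vp',\vp^*)$. The second term tends to
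$0$, and the first can be made arbitrarily small by
Proposition~\ref{prop:sets}.
\end{proof}

\section{Internal and random unequal crossover}
\label{sec:extreme}

For the two extreme values of $q$, the limits are the distributions found in
\cite{SA}.

\begin{corollary}
\label{cor:explicit}
Let $\vp(0)$ have finite mean $m$. For both kinds of time, $\vp(t)$ converges
in $\ell^1$ to the following vector $\vp^*$. If $q=0$ and $n=\lfloor m\rfloor$,
then $p^*_n=n+1-m$, $p^*_{n+1}=m-n$, and all other entries vanish. If $q=1$,
then
\[
  p^*_k=(1-x)^2\,(k+1)\,x^k\qquad\text{with }x=\frac m{m+2}.
\]
\end{corollary}

\begin{proof}
Both vectors lie in $Q_m$, so it suffices to check that they are fixed. For
$q=0$ and $|k-\ell|\le1$, the distribution $\tau_{k\ell}$ is the average of the
point masses at $k$ and $\ell$, which gives $\R(\vp^*)=\vp^*$. For $q=1$, the
description by $U+V$ shows that $\R(\vp^*)$ is the convolution square of the
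sequence $\pi_i=\sum_{k\ge i}p^*_k/(k+1)=(1-x)\,x^i$. This convolution square
is $\vp^*$.
\end{proof}

The hypotheses of statements 1 and 2 of the introduction each imply a finite
mean, so both statements are contained in Corollary~\ref{cor:explicit}.
Statement 3 is the last assertion of Theorem~\ref{thm:main}.

\section{Concluding remarks}
\label{sec:remarks}

Apart from its symmetries, the kernel entered the proof of
Theorem~\ref{thm:main} in two places. Lengthening a parent shifts the offspring
distribution to the right (Lemma~\ref{lem:mono}), and penalizing overhangs
concentrates it around the parental average (Lemma~\ref{lem:moments}). Neither
step needs a formula for the fixed point, which is why the intermediate values
of $q$ require no extra work.

Like the three theorems it contains, Theorem~\ref{thm:main} asserts no rate of
convergence. For $q=1$, Redner and Baake also give exponential estimates in a
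weighted metric on the coefficients $a_j$. We have not reproved these
supplementary estimates, nor considered rates for $0<q<1$. Finite populations
are also outside the scope of this article; for a recent treatment that
includes the kernel with $q=1$, see \cite{AP}.

\end{document}
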